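\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Rk}{\operatorname{Rk_f}}
\newcommand{\Con}{\operatorname{C}}
\newcommand{\J}{\operatorname{J}}

\begin{document}

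\title[Generic elements and the Jordan property]
{Generic elements and the Jordan property for algebraic groups and projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meng and Zhang extended Jordan's theorem on finite subgroups of $\GL_n$ to all connected algebraic groups in characteristic zero, with a constant depending only on the dimension, and to automorphism groups of projective varieties. We give a short proof of their results, starting from the fact that a generic element generates a subgroup with connected closure. For a connected group of dimension $n$ the argument needs no structure theory, and yields a Jordan constant at most $2^n$ times that of $\GL_n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero, and varieties are irreducible. For a group $G$, let $\J(G)\le\infty$ be the least number such that each finite subgroup of $G$ contains an abelian subgroup of index at most $\J(G)$. Let $\Rk(G)\le\infty$ be the least number such that each finite abelian subgroup of $G$ can be generated by $\Rk(G)$ elements. One calls $G$ a {\it Jordan group} if $\J(G)$ is finite, and a family of groups {\it uniformly Jordan} if $\J$ is bounded on it. Jordan's theorem says that $\Con_n:=\J(\GL_n(k))$ is finite. It leads to the following question.

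\begin{question}\label{question}
(cf.~\cite[\S 2, Problem A]{Po14}, \cite[Questions 1.1 and 1.2]{MZ})
Does Jordan's theorem extend to algebraic groups that are not linear, and to automorphism groups of projective varieties?
\end{question}

For a connected algebraic group, Jordan's theorem applied to the adjoint representation gives subgroups of bounded index that are abelian modulo the centre. The difficulty is to exclude large Heisenberg groups among them. Such groups do occur in groups of birational transformations, as Zarhin showed \cite{Za}.

Meng and Zhang \cite{MZ} answered Question \ref{question} positively. They control the commutator subgroup by means of the Rosenlicht and Levi decompositions and the classification of semisimple groups. Hu \cite{Hu} gave a proof in all characteristics, combining the Rosenlicht decomposition with a lifting theorem for finite subgroups; his constant depends on a faithful representation of the affine part of the group. The shortest earlier proof known to us is that of Popov \cite{Po18}. He passes to Lie groups, moves all finite subgroups into one compact subgroup by the Cartan--Iwasawa--Malcev theorem, and embeds that subgroup in a general linear group. For uniformity he uses the structure of compact Lie groups and a faithful representation for each Dynkin type. Finite subgroups of connected Lie groups had been treated earlier by Boothby and Wang \cite{BW}. See \cite{LMZ} for a survey.

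We prove the three main theorems of \cite{MZ} (Theorems 1.3, 1.4 and 1.6 there) by a more direct argument, in the following explicit form.

\begin{theorem}\label{thalg}
Let $G$ be a connected algebraic group of dimension $n$. Then
$$\J(G)\le 2^n\Con_n,\qquad \Rk(G)\le 3n .$$
In particular, these groups form a uniformly Jordan family.
\end{theorem}

\begin{theorem}\label{thvar}
Let $G$ be a connected algebraic group acting faithfully on a variety $X$ of dimension $n$, and put $t=2n(n+1)$. Then
$$\J(G)\le 2^t\Con_t,\qquad \Rk(G)\le 3t .$$
In particular, these bounds hold for the neutral component $\Aut_0(X)$ of $\Aut(X)$, for every projective variety $X$ of dimension $n$.
\end{theorem}

\begin{theorem}\label{thaut}
The automorphism group of any projective variety is a Jordan group.
\end{theorem}

\begin{remark}
The key point is Lemma \ref{key}: elements of finite order that have the same fixed space in the adjoint representation commute with one another. Diagonal $n\times n$ matrices have only $2^n$ possible fixed spaces, so the pigeonhole principle produces a large abelian subgroup.

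Thus the bound for $\J(G)$ in Theorem \ref{thalg} comes from Jordan's theorem and the computation of two differentials. It does not even use Chevalley's structure theorem, which enters only in the rank bound and in Theorem \ref{thvar}. We make no use of maximal compact subgroups, the Rosenlicht or Levi decomposition, or the classification of semisimple groups. Jordan's theorem is applied in dimension $n$, whereas \cite{Po18} applies it in dimension $n(2^{2n+1}+20)$.
\end{remark}

\begin{remark}
Several ingredients have antecedents. For linear groups, Lemma \ref{key} follows from the classical fact that a semisimple element lies in a maximal torus, and the conjugation map in our proof is modelled on the one in the density theorem for Cartan subgroups \cite[\S 11]{Bo}. Generic elements are used in a similar way for groups of finite Morley rank, notably in the torality theorem of Burdges and Cherlin \cite{BC}. For finite abelian subgroups of linear groups, more precise results on the index of a toral subgroup are in \cite{ORS}. The idea of discarding the unipotent radical in Theorem \ref{thvar}, and the reduction from $\Aut(X)$ to $\Aut_0(X)$, are taken from \cite{MZ}. What we have not seen before is the deduction of the Jordan property from Lemma \ref{key} by counting fixed spaces, and the use of Lemma \ref{dimension} in place of the separate estimates for tori, reductive groups and anti-affine groups in \cite{MZ}.
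\end{remark}

\section{Preliminary results}

For an algebraic group $G$ we write $e$ for the identity, $G_0$ for the neutral component and $\fg$ for the Lie algebra. For $a\in G$ we put $\fg^a=\ker(\Ad(a)-1)$.

\begin{setup}\label{basic}
The Jordan property for algebraic groups will need only these facts.

(1) {\it Jordan's theorem.} The number $\Con_n$ is finite \cite[\S 36]{CR}. A short proof that $\Con_n\le 25^{n^2}$ is given in \cite{Mu}. These sources work over $\mathbb{C}$, which suffices because the entries of finitely many matrices generate a field that embeds in $\mathbb{C}$.

(2) {\it Lie algebras.} Group schemes of finite type over $k$ are smooth (Cartier; see \cite[\S 11]{Mum}). Hence the centralizer of $a\in G$ has Lie algebra $\fg^a$, and the Lie algebra of an intersection of two closed subgroups is the intersection of their Lie algebras. In particular, a connected closed subgroup is determined by its Lie algebra.

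(3) {\it Generic points.} Fix an algebraically closed field $K$ of infinite transcendence degree over $k$. For a variety $V$ over $k$, we give $V(K)$ the Zariski topology of a $K$-variety. A point of $V(K)$ is {\it generic} if it lies in no proper closed subset defined over $k$. Such points correspond to the $k$-embeddings $k(V)\to K$. So they exist, and dominant $k$-morphisms send generic points to generic points. Any two of them are conjugate under $\Aut(K/k)$, since $K$ is algebraically closed and has the same transcendence degree over the two copies of $k(V)$. For an algebraic group $G$ over $k$, the group $\Aut(K/k)$ acts on $G(K)$ by group automorphisms that are homeomorphisms.
\end{setup}

\begin{setup}\label{structure}
For the rank bound and Theorem \ref{thvar} we also use the following.

(1) {\it Chevalley's theorem} \cite[Theorem 1.1]{Co}. A connected algebraic group $G$ has a connected linear closed normal subgroup $G_{\aff}$ such that $G/G_{\aff}$ is an abelian variety. It contains every connected linear closed subgroup of $G$.

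(2) Finite subgroups of a connected commutative algebraic group $T$ can be generated by $2\dim T$ elements. Indeed, by (1), $T$ is an extension of an abelian variety $A$ by a group $\mathbb{G}_m^r\times\mathbb{G}_a^s$, and the torsion subgroups of these two groups are $(\mathbb{Q}/\Z)^{2\dim A}$ and $(\mathbb{Q}/\Z)^r$.

(3) A connected unipotent closed subgroup of a connected reductive group $M$ has dimension at most $\frac12\dim M$. Indeed, it lies in the unipotent part $B_u$ of a Borel subgroup, and $\dim M=2\dim B_u+\operatorname{rank}M$ \cite[\S\S 13, 14]{Bo}.
\end{setup}

The next lemma serves only for Theorem \ref{thaut}. The statement and the argument are those of \cite[Lemma 2.5 and Remark 2.6]{MZ}; we include the proof for completeness.

\begin{lemma}\label{components}
For a projective variety $X$, the index $[H:H\cap\Aut_0(X)]$ is bounded as $H$ runs over the finite subgroups of $\Aut(X)$.
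\end{lemma}

\begin{proof}
Line bundles on $X$ modulo numerical equivalence form a lattice $\Z^\rho$ \cite[Chapter IV, \S 1]{Kl}. Let $\Gamma$ be the kernel of the action of $\Aut(X)$ on it. By Minkowski's lemma, a finite subgroup of $\GL_\rho(\Z)$ injects into $\GL_\rho(\Z/3\Z)$ \cite[\S 1]{Se}, so $[H:H\cap\Gamma]\le 3^{\rho^2}$. It remains to show that $\Gamma$ meets only finitely many cosets of $\Aut_0(X)$.

By Grothendieck's theorems, taking graphs makes $\Aut(X)$ an open subscheme of $\Hilb(X\times X)$, and the part of the Hilbert scheme with a given Hilbert polynomial is projective \cite[Chapter 5]{FGA}. Fix a very ample line bundle $L$ on $X$. With respect to $L\boxtimes L$, the graph of $f\in\Gamma$ has Hilbert polynomial
$$m\mapsto\chi\bigl(X,(L\otimes f^*L)^{m}\bigr)=\chi(X,L^{2m}),$$
because the Euler characteristic of a line bundle depends only on its numerical class, by Riemann--Roch \cite[Corollary 18.3.1]{Fu}. So $\Gamma$ lies in a subscheme of finite type of $\Aut(X)$, which meets only finitely many connected components.
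\end{proof}

\section{Proof of the theorems}

In this section $G$ is a connected algebraic group over $k$. For $x\in G(K)$, let $D(x)$ be the closure in $G(K)$ of the cyclic group generated by $x$. It is a commutative algebraic group over $K$. For $m\ge1$ it is the union of the cosets $x^iD(x^m)$ with $0\le i<m$. Hence
\begin{equation}\label{sandwich}
D(x)_0\subseteq D(x^m)\subseteq D(x).
\end{equation}

\begin{lemma}\label{generic}
If $x\in G(K)$ is generic, then $D(x)$ is connected.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $x^m\in D(x)_0$. By \eqref{sandwich}, the group $D(x^m)=D(x)_0$ is connected. The $m$-th power map $G\to G$ is dominant, since its differential at $e$ is multiplication by $m$. So $x^m$ is also generic, and some element of $\Aut(K/k)$ sends $x^m$ to $x$. It maps $D(x^m)$ homeomorphically onto $D(x)$.
\end{proof}

\begin{lemma}\label{key}
Let $\fc$ be a subspace of $\fg$. The elements $a\in G(k)$ of finite order with $\fg^a=\fc$ all lie in one connected commutative closed subgroup of $G(K)$.
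\end{lemma}

\begin{proof}
We may assume that such elements exist. By \ref{basic}(2), their centralizers all have the same neutral component $C$, whose Lie algebra is $\fc$. Fix a generic point $(g,c)$ of $G\times C$. Then $c$ is generic in $C$, so $D(c)$ is connected by Lemma \ref{generic}. We show that $D(c)$ contains each $a$ as in the statement.

Consider the $k$-morphism
$$\varphi\colon G\times C\to G,\qquad (u,v)\mapsto u\,av\,u^{-1}.$$
The differential of $a^{-1}\varphi(u,v)=(a^{-1}ua)\,v\,u^{-1}$ at $(e,e)$ is
$$\fg\oplus\fc\to\fg,\qquad(\xi,\eta)\mapsto(\Ad(a^{-1})-1)\xi+\eta .$$
Since $\Ad(a^{-1})$ has finite order, it is diagonalizable, and so $\fg$ is the sum of the image and the kernel of $\Ad(a^{-1})-1$. That kernel is $\fc$. Thus the differential is surjective and $\varphi$ is dominant.

It follows that $g(ac)g^{-1}$ is generic in $G$. By Lemma \ref{generic} and conjugation by $g$, the group $D(ac)$ is connected. Let $m$ be the order of $a$. As $a$ and $c$ commute, \eqref{sandwich} gives
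$$ac\in D(ac)=D((ac)^m)=D(c^m)\subseteq D(c).$$
Hence $a\in D(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thalg}]
First let $F\le G$ be a finite subgroup such that $\Ad(F)$ is abelian. Choose a basis of $\fg$ in which $\Ad(F)$ is diagonal. For each $a\in F$, the space $\fg^a$ is one of the $2^n$ coordinate subspaces. So at least $|F|/2^n$ elements of $F$ have the same fixed space. By Lemma \ref{key} they lie in a connected commutative closed subgroup $T$ of $G(K)$. Therefore
\begin{equation}\label{index}
[F:F\cap T]\le 2^n .
\end{equation}

Now let $H\le G$ be any finite subgroup. By Jordan's theorem, $\Ad(H)\le\GL(\fg)$ has an abelian subgroup of index at most $\Con_n$. Let $F$ be its preimage in $H$. By \eqref{index}, the abelian group $F\cap T$ has index at most $2^n\Con_n$ in $H$.

Finally, let $F\le G$ be finite abelian, and take $T$ as in \eqref{index}. The group $F\cap T$ can be generated by $2n$ elements, by \ref{structure}(2) over $K$. The quotient $F/(F\cap T)$ has order at most $2^n$, so it can be generated by $n$ elements. Hence $\Rk(G)\le 3n$.
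\end{proof}

In Theorem \ref{thvar}, the dimension of $G$ is not bounded in terms of $n$, as the Hirzebruch surfaces show. The next lemma says that the unipotent radical accounts for the excess. The first part of its proof is the standard argument showing that the stabilizer of a point is linear.

\begin{lemma}\label{dimension}
Suppose that $G$ acts faithfully on a variety $X$ of dimension $n$. Let $U$ be the unipotent radical of $G_{\aff}$, which is a normal subgroup of $G$. Then $\dim G/U\le 2n(n+1)$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a smooth point, with local ring $(\OO,\fm)$. Let $S$ be the neutral component of the group of elements of $G$ that fix $x$ and act trivially on $\fm/\fm^2$. The orbit of $x$ has dimension at most $n$, and $\GL(\fm/\fm^2)$ has dimension $n^2$. So $S$ has codimension at most $n+n^2$ in $G$.

The group $S$ acts trivially on each $\fm^i/\fm^{i+1}$, hence unipotently on each finite-dimensional space $\OO/\fm^r$. The kernels of these representations form a descending chain of closed subgroups. Their intersection is trivial, since $\bigcap_r\fm^r=0$ and $S$ acts faithfully on the fraction field $k(X)$ of $\OO$. The chain stabilizes, so one of the kernels is trivial. Thus $S$ is a connected unipotent linear group, and $S\le G_{\aff}$ by \ref{structure}(1).

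The image $\bar S$ of $S$ in $G/U$ still has codimension at most $n+n^2$, and it lies in the reductive group $G_{\aff}/U$. By \ref{structure}(3),
$$\dim G/U\le n+n^2+\dim\bar S\le n+n^2+\tfrac12\dim G/U ,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thvar}]
In characteristic zero the unipotent group $U$ is torsion-free, so every finite subgroup of $G$ embeds in $G/U$. By Lemma \ref{dimension}, $\dim G/U\le t$. Apply Theorem \ref{thalg} to $G/U$, noting that its bounds increase with the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thaut}]
Let $X$ be a projective variety and let $\ell$ bound the indices in Lemma \ref{components}. Then $\J(\Aut(X))\le\ell\cdot\J(\Aut_0(X))$. Since $\Aut_0(X)$ is a connected algebraic group, this is finite by Theorem \ref{thalg}.
\end{proof}

As Theorem \ref{thvar} does not require $X$ to be projective, the birational corollary of \cite{MZ} follows without an equivariant completion.

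\begin{corollary}
The bounds of Theorem \ref{thvar} hold for every connected algebraic subgroup $G$ of $\Bir(X)$, where $X$ is a variety of dimension $n$.
\end{corollary}

\begin{proof}
By the regularization theorem \cite[Theorem 1]{Ro}, the rational action of $G$ becomes regular on some variety birational to $X$. This action is faithful, so Theorem \ref{thvar} applies.
\end{proof}

\end{document}
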